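# Exact fixed points of the conformal factor field in quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The background independent flow equation of conformally reduced gravity is solved without truncation. In four dimensions, and at the canonical scaling dimension of the conformal factor, it is shown to have a two-parameter continuum of non-Gaussian fixed points, including one for each negative value of $G\Lambda$. They exist in infinite volume, are quasi-local, and have potentials that are bounded above. At each of them, every complex number with real part less than three is a renormalization group eigenvalue, with at least two eigenoperators. A continuum of fixed points and of relevant directions, previously found at second order in the derivative expansion, is thus a property of the exact equation.

## 1 Introduction

Asymptotic safety seeks to define quantum gravity at an interacting fixed point of the renormalization group (RG) [1]. It is predictive if that fixed point has finitely many relevant directions. Most of the evidence comes from truncations of the functional flow equation of ref. [2]. That equation has to accommodate the negative kinetic term of the conformal factor [3], whose effects are most easily isolated by keeping only this component of the metric [4].

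For this conformally reduced theory, Dietz and Morris obtained flow equations from which the background field has been eliminated [5]. Dietz, Morris and Slade [6] analysed them up to $\mathcal O(\partial^2)$, using numerical integration, asymptotic expansions and parameter counting. They found continuous families of fixed points with continuous spectra of relevant eigenoperators. Their non-trivial potentials were bounded below, although they noted that Minkowskian stability seems to call for the opposite. At $\mathcal O(\partial^2)$ they treated even solutions and real eigenvalues, and they asked whether higher derivative terms could change the picture.

Later work has not settled this question. Morris imposed a quantisation condition that makes the spectrum at the Gaussian fixed point discrete, and developed perturbation theory around it [7,8]. Mitchell, Morris and Stulga found a continuum again in the $f(R)$ approximation with a wrong-sign cutoff [9]. Bonanno, Conti and Zappalà used a single-metric proper time flow at $\mathcal O(\partial^2)$ and obtained a line of fixed points with discrete spectra, part of which has only finitely many relevant directions [10]. As far as we know, every non-Gaussian fixed point found in this sector rests on a truncation or on perturbation theory.

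In this paper we construct such fixed points for the untruncated equation, with the cutoff of ref. [6]. The starting point is the observation that the wrong-sign flow runs naturally towards the ultraviolet [11,7]. A Legendre transform of the familiar kind [12,13] turns it into a heat equation, whose initial data sit at $k=0$. Scale invariant data should therefore generate fixed points, and the Einstein-Hilbert action provides such data. The difficulty is to show that the result exists in infinite volume and is quasi-local, since the data contain no mass and we assume no small coupling. For this we couple two measures through a common noise, an idea due to Funaki and Spohn [14] which has been used for continuum fields in ref. [15].

Sec. 2 sets out the equation and states the result. In sec. 3 we solve the flow on a torus. Secs. 4 and 5 prove bounds and locality uniformly in the volume. In sec. 6 we take the infinite volume limit and obtain the fixed points and their eigenoperators. Sec. 7 contains our conclusions.

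## 2 Review and statement of the result

We work in $d=4$ with the background independent field $\phi$ and scale $k$ of refs. [5,6]. We take the field to have dimension one, which is $\eta=2$ in their notation. The $\mathcal O(\partial^2)$ equations of ref. [6] are the expansion of

$$\partial_t\Gamma=-\tfrac12\,{\rm Tr}\big[(\Gamma^{(2)}-R)^{-1}\partial_tR\big],\qquad R=k^6/p^4,\qquad t=\ln k, \tag{2.1}$$

where $R$ is the magnitude of their cutoff. With $S=-\Gamma$ and $P=R^{-1}=k^{-6}\Delta^2$, this reads

$$\partial_tS=-3\,{\rm Tr}\,(1+PS^{(2)})^{-1}. \tag{2.2}$$

Expanding about a constant field $\bar\phi$, and removing the momentum conserving delta function, gives vertices $S^{(N)}(p_1,\dots,p_N;\bar\phi)$, with $S^{(0)}=-V$. Eqn. (2.2) becomes an infinite hierarchy, each member of which contains one loop integral.

By a *quasi-local fixed point* we mean a solution of the whole hierarchy, for all real $\bar\phi$, with three properties:

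- It scales as $S_k^{(N)}(p;\bar\phi)=k^{4-N}S_*^{(N)}(p/k;\bar\phi/k)$.
- The vertices are symmetric, $O(4)$ invariant and $C^\infty$ in $p$ and $\bar\phi$, with $\partial_{\bar\phi}S^{(N)}(p)=S^{(N+1)}(p,0)$. In particular the derivative expansion exists to all orders.
- Every loop integral converges absolutely.

An *eigenoperator* with eigenvalue $\lambda$ is a non-zero solution of the linearised hierarchy with the same properties, except that the prefactor is $k^{4-\lambda-N}$. It is relevant if $\Re\lambda>0$.

Given $a_+,a_->0$, let

$$S_0[\phi]=\int d^4x\,\Big(\tfrac12(\partial\phi)^2+u(\phi)\Big),\qquad u(\phi)=\tfrac14a_\pm\phi^4\quad{\rm for}\quad\pm\phi\ge0 . \tag{2.3}$$

If $a_+=a_-=-\frac{8\pi}9G\Lambda$, then $-S_0$ is the Einstein-Hilbert action of the metric $g_{\mu\nu}=\frac{4\pi G}3\phi^2\delta_{\mu\nu}$.

**Theorem.** *For every $a_+,a_->0$, eqn. (2.1) has a quasi-local fixed point $\Gamma_*$ with the following properties.*

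*(i) Its potential satisfies*

$$-u(\bar\phi)\le V_*(\bar\phi)\le-u(\bar\phi)+V_G,\qquad V_G=\frac1{32\sqrt3\,\pi}. \tag{2.4}$$

*(ii) There are finite $m_\pm(\bar\phi)>0$ such that, for all $p$,*

$$\max(p^2,m_-^2)\le-\Gamma_*^{(2)}(p,-p;\bar\phi)\le p^2+m_+^2. \tag{2.5}$$

*(iii) For every complex $\lambda$ with $\Re\lambda<3$ there are two independent eigenoperators. With $x_+=\max(x,0)$, their potential parts behave at large $|\bar\phi|$ as*

$$\mathcal V_\pm(\bar\phi)=(\pm\bar\phi)_+^{\,4-\lambda}+o\big(|\bar\phi|^{4-\Re\lambda}\big). \tag{2.6}$$

Here $V_G$ is the Gaussian fixed point potential. By (2.4), different pairs $a_\pm$ give different non-Gaussian fixed points. By (2.5), all have the Einstein-Hilbert kinetic term, with its negative sign, up to a correction bounded in $p$.

Besides standard Sobolev and interior elliptic estimates [16], we use four known facts.

- **(F1)** Marginals and convolutions of log-concave measures are log-concave [17].
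- **(F2)** For a probability density $e^{-\mathcal E}$ on $\mathbb R^N$, with $\mathcal E\in C^2$ and $\mathcal E''>0$, one has ${\rm Var}\,F\le E\langle\nabla F,(\mathcal E'')^{-1}\nabla F\rangle$ [18].
- **(F3)** A log-concave real random variable of variance $s^2$ differs from its mean by more than $xs$ with probability at most $Ce^{-cx}$, with universal constants. A log-concave density on $\mathbb R^N$ with covariance at least $c$ is bounded by $C_Nc^{-N/2}$ [19].
- **(F4)** On a fixed cube, $\|F\|_{C^N}^2\le C\|F\|_{C^0}\|F\|_{C^{2N}}$ (the Landau-Kolmogorov inequality).

## 3 Comparison to the heat equation

In this section we work on a cubic torus of side $L$. We write $\langle j,f\rangle=j(f)$ for the $L^2$ pairing and $\|f\|$ for the $L^2$ norm.

### 3.1 The measure

For $j$ in the Sobolev space $H^{-1}$, define

$$W_0[j]=\max_\sigma\big(\langle j,\sigma\rangle-S_0[\sigma]\big).$$

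Since $S_0$ is strictly convex and coercive on $H^1$, there is a unique maximiser $\sigma=\sigma[j]$, and it solves

$$-\Delta\sigma+u'(\sigma)=j. \tag{3.1}$$

The functional $W_0$ is convex with gradient $\sigma$. Testing (3.1) with $\sigma$ gives $\|\sigma\|_{H^1}\le C_L(1+\|j\|_{H^{-1}})$. For $j\neq0$ the inverse function theorem gives

$$\delta\sigma=\mathcal H^{-1}\delta j,\qquad \mathcal H=-\Delta+u''(\sigma).$$

Constant trial fields show that $W_0\ge cL^4|j_0|^{4/3}$, where $j_0$ is the mean of $j$.

Let $\nu_k$ be the product of $k^{-3}dj_0$ and the centred Gaussian measure with covariance $R$ on the non-zero modes. It is supported on $W^{-1,r}$ for every finite $r$. For a smooth source $h$ set

$$e^{w[h]}=\int e^{\langle h,j\rangle-W_0[j]}\,d\nu_k(j). \tag{3.2}$$

The lower bound on $W_0$ makes this finite. Call the associated probability measure $\mu_h$, and its expectation $E$ or $E_h$. By dominated convergence, $\mu_h$ is the limit of the log-concave measures obtained by keeping finitely many Fourier modes of $j$. Its finite dimensional marginals are therefore log-concave.

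Integration by parts in a smooth direction $f$ gives

$$E[Y(f)F]=E[\partial_fF],\qquad Y(f)=j(Pf)+\sigma(f)-h(f). \tag{3.3}$$

For the eigenoperators we will also need

$$o[h]=E_h\,\Omega,\qquad\Omega=\int O(\sigma(x))\,d^4x,\qquad O(\sigma)=(\pm\sigma)_+^{\,\alpha},\qquad\Re\alpha>1. \tag{3.4}$$

The gradient of $\Omega$ with respect to $j$ is $\mathcal H^{-1}O'(\sigma)\in H^1$. Identities in $h$ will be used only through their Taylor coefficients at constant $h$, for which sec. 4 supplies the required integrability.

### 3.2 The flow

The substitution $j=k^3\tilde j$ removes $k$ from $\nu_k$. Let $\mathcal G=Fe^{\langle h,j\rangle-W_0}$, with $F=1$ or $\Omega$, and let $Z_F=\int\mathcal G\,d\nu_k$. Then

$$\partial_tZ_F=3\int\langle j,\delta\mathcal G/\delta j\rangle\,d\nu_k .$$

The pairing is between $H^{-1}$ and $H^1$, so we can expand it in a real orthonormal Fourier basis. Integrating by parts in each mode gives the heat equation

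$$\partial_tZ_F=3\sum_b\Big(P_b\frac{\partial^2}{\partial h_b^2}-1\Big)Z_F .$$

Equivalently,

$$\partial_tw=3\langle w',Pw'\rangle-3\,{\rm Tr}(1-Pw''),\qquad
\partial_to=6\langle w',Po'\rangle+3\,{\rm Tr}(Po''). \tag{3.5}$$

The second equation is the linearisation of the first.

Neither $W_0$ nor $O$ contains a scale. Rescaling $x$, with $h$ and $\sigma$ of dimension one and $j$ of dimension three, shows that the vertices at constant $h=\bar\phi$ obey

$$w^{(N)}_{k,L}(p;\bar\phi)=k^{4-N}w^{(N)}_{1,kL}(p/k;\bar\phi/k),\qquad
o^{(N)}_{k,L}(p;\bar\phi)=k^{\alpha-N}o^{(N)}_{1,kL}(p/k;\bar\phi/k). \tag{3.6}$$

### 3.3 The effective action

Define $S$ as the stationary value

$$S[\phi]=\mathop{\rm stat}_b\Big\{w[\phi+Pb]-\tfrac12\langle b,Pb\rangle\Big\}. \tag{3.7}$$

With $h=\phi+Pb$, stationarity means $\phi=h-Pw'[h]$. For constant $\phi$ the solution is $h=\phi$.

Write $w_2(p)=w^{(2)}(p,-p)$. If $1-Pw_2>0$, the stationarity condition can be solved order by order about a constant field. Each vertex of $S$ is then a finite sum of tree graphs, built from the vertices of $w$ and the factors $P$ and $(1-Pw_2)^{-1}$. In particular

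$$S^{(0)}=w^{(0)},\qquad S^{(2)}=\frac{w_2}{1-Pw_2}. \tag{3.8}$$

Stationarity implies $S'[\phi]=w'[h]$, and thus $h=\phi+PS'[\phi]$. Comparing the Jacobians of $h\mapsto\phi$ and $\phi\mapsto h$ gives

$$(1+PS^{(2)})^{-1}=1-Pw''. \tag{3.9}$$

Since $\partial_tP=-6P$, stationarity also gives $\partial_tS=\partial_tw-3\langle w',Pw'\rangle$. Together with (3.5) and (3.9), this is exactly (2.2).

Apply the same argument to $w+\varepsilon o$, to first order in $\varepsilon$. It shows that $o[h[\phi]]$ solves the linearisation of (2.2).

These manipulations are algebraic and hold equally in infinite volume. We therefore need to show that the vertices of $w$ and $o$ have smooth limits as $L\to\infty$, that (3.5) survives the limit, and that $1-Pw_2$ stays positive.

## 4 Bounds independent of the volume

We now set $k=1$ and $L\ge100$. Constants may depend on $a_\pm$, and locally uniformly on $\bar\phi$, but never on $L$ or on position. In (4.2)–(4.4) the dependence on $\bar\phi$ is shown explicitly. A random variable *has bounded moments* if each of its moments is bounded by such a constant. Until sec. 4.4, $h=\bar\phi$ is constant, so the measure is translation invariant.

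### 4.1 The two-point function

From (3.3) we have ${\rm Cov}(Y(f),j(f))=\|f\|^2$ and ${\rm Var}\,Y(f)=\|\Delta f\|^2+E\langle f,\mathcal H^{-1}f\rangle$. By Cauchy-Schwarz,

$${\rm Var}\,j(f)\ge\frac{\|f\|^4}{\|\Delta f\|^2+E\langle f,\mathcal H^{-1}f\rangle}. \tag{4.1}$$

Since $\mathcal H\ge-\Delta$, this gives $w_2(p)\ge(p^4+p^{-2})^{-1}$ for $p\ne0$.

Eqn. (3.3) also shows that $E\sigma=\bar\phi$, and that the Fourier transform of ${\rm Cov}(\sigma,j)$ is $1-p^4w_2(p)$. The latter is therefore at most $(1+p^6)^{-1}$, including at $p=0$. Summing over $p$ and using (3.1),

$$E|\nabla\sigma|^2+E\big[(u'(\sigma)-u'(\bar\phi))(\sigma-\bar\phi)\big]\le L^{-4}\sum_p\frac1{1+p^6}\le C .$$

The difference quotient of $u'$ between $x$ and $y$ is bounded above and below by positive multiples of $x^2+y^2$. Hence

$$E(\sigma-\bar\phi)^4\le C,\qquad Eu''(\sigma)\le m_+^2:=C(1+\bar\phi^2),\qquad|\bar j|\le C(1+|\bar\phi|^3), \tag{4.2}$$

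where $\bar j=Ej=Eu'(\sigma)$.

For an upper bound on $w_2$, split a trigonometric polynomial as $f=Pb+g$. For every $v$,

$$2\langle f,v\rangle-\langle v,(P+\mathcal H^{-1})v\rangle\le\langle b,Pb\rangle+\langle g,\mathcal Hg\rangle .$$

The supremum of the left hand side over $v$ is the quadratic form that appears in (F2). Therefore

$${\rm Var}\,j(f)\le\langle b,Pb\rangle+\langle g,(-\Delta+m_+^2)g\rangle .$$

To meet the hypotheses of (F2), one keeps finitely many modes of $j$ and adds $\frac12\varepsilon\phi^2$ to $u$. Both modifications are removed from the final inequality by dominated convergence. Optimising the split gives

$$w_2(p)\le\Big(p^4+\frac1{p^2+m_+^2}\Big)^{-1}\le\frac{C(1+\bar\phi^2)}{(1+p^2)^2}. \tag{4.3}$$

### 4.2 Local regularity

Write $\sigma=z+y$, with $z=(1-\Delta)^{-1}(j-\bar j)$. Both $z(x)$ and $\nabla z(x)$ are centred linear functionals of $j$. By (4.3) their variances are at most $C(1+\bar\phi^2)$. By (F3) and Sobolev embedding, the local $W^{1,r}$ and $C^{1/2}$ norms of $z$ have $r$th moments at most $C_r(1+|\bar\phi|)^r$.

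The remainder obeys

$$-\Delta y+u'(y+z)=\bar j+z .$$

It is bounded on the torus by the weak maximum principle, and is thus $C^2$. We bound it locally by the Keller-Osserman argument [20].

On a ball of radius two, let $B=1+|\bar j|^{1/3}+\sup|z|$. Wherever $y\ge CB$ we have $\Delta y\ge cy^3$. The function $b=C'/(4-|x|^2)$ satisfies $\Delta b=32b^3/C'^2\le cb^3$ for large $C'$, and it diverges at the boundary. Thus $y-b-CB$ cannot have a positive maximum. The same applies to $-y$, so $|y|\le C''B$ on the concentric unit ball.

Consequently, for any cube $Q$ of side between one and two,

$$E\sup_Q|\sigma|^r\le C_r(1+|\bar\phi|)^r. \tag{4.4}$$

Interior elliptic estimates then show that

$$\|\sigma\|_{W^{1,r}(Q)},\quad\|\sigma\|_{C^{1/2}(Q)},\quad\|y\|_{C^{2,1/2}(Q)}\quad\text{have bounded moments.} \tag{4.5}$$

### 4.3 Generation of a mass

The classical mass $u''(\sigma)$ vanishes where $\sigma$ does. We show that $\sigma$ is very unlikely to be small on a whole cube.

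Choose $N$ linearly independent functions $f_i=\partial_1g_i$, with $g_i\in C_c^\infty(Q)$. For any $f=\partial_1g$ we have $\langle f,\mathcal H^{-1}f\rangle\le\|g\|^2$. Thus (4.1) bounds the covariance matrix of the $j(f_i)$ from below. By (F3) their joint density is bounded.

Suppose $\int_Q\sigma^2\le s\le1$ and $\sup_Q|\sigma|\le s^{-1/4}$. Then (3.1) gives $|j(f_i)|\le Cs^{1/2}$ for every $i$, which has probability at most $C_Ns^{N/2}$. Since $N$ is arbitrary, combining this with (4.4) yields

$${\rm Prob}\Big(\int_Q\sigma^2\le s\Big)\le C_Ms^M\qquad\text{for every }M. \tag{4.6}$$

For any function $m\ge0$, separate $v$ into its mean on $Q$ and a remainder, and apply Poincaré's inequality to the remainder. This gives

$$\int_Qv^2\le K_Q\int_Q\big(|\nabla v|^2+mv^2\big),\qquad K_Q=C\Big(1+\frac{1+\sup_Qm}{\int_Qm}\Big). \tag{4.7}$$

For $m=u''(\sigma)$, the constant $K_Q$ has bounded moments by (4.4) and (4.6). Tiling the torus by cubes gives $\langle f,\mathcal H^{-1}f\rangle\le\sum_QK_Q\int_Qf^2$. Its expectation is at most $\|f\|^2/m_-^2$, for some $m_->0$ independent of $L$.

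Inserting this in (4.1), and recalling (4.3), we obtain

$$\frac1{p^2+m_+^2}\le\frac1{w_2(p)}-p^4\le\frac1{\max(p^2,m_-^2)}. \tag{4.8}$$

### 4.4 Non-constant sources

By (4.3), ${\rm Var}\,j(g)\le C\|g\|^2$. By (F3) there is thus an $s_0>0$ such that, for $\|g\|\le s_0$, the density of $\mu_{\bar\phi+g}$ with respect to $\mu_{\bar\phi}$ has second moment at most two. We call such sources $h=\bar\phi+g$ *admissible*. By Cauchy-Schwarz, (4.4)–(4.6) hold for all admissible sources, with new constants.

## 5 Locality

In this section we show that the measure near the origin is insensitive both to distant sources and to the size of the torus.

Let $\mu_1,\mu_2$ be the measures for admissible sources on two tori, of any orientation and of sides at least $4D$. Regard the fields as periodic on $\mathbb R^4$, and suppose the two sources agree on the ball $B_D$ of radius $D$. We will prove that, for every $M$ and all large $D$, there is a coupling (a joint law with marginals $\mu_1,\mu_2$) such that

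$$E\int_{B_1}(\sigma_1-\sigma_2)^2\le C_MD^{-M}. \tag{5.1}$$

Below, $\delta$ in front of a field denotes the difference between the two copies.

### 5.1 A coupling

First we show that, for any finite set of $f_i\in C_c^\infty(B_D)$ and any $\varepsilon'>0$, there is a coupling with

$$\sum_iE\,\big[\delta j(f_i)\,\delta Y(f_i)\big]\le\varepsilon'. \tag{5.2}$$

Take an orthonormal basis $e_b$ of the span of the $f_i$. The sum in (5.2) is $E\langle\delta X,\Theta\,\delta Y\rangle$, where $X_b=j(e_b)$, $Y_b=Y(e_b)$, and $\Theta$ is a positive definite matrix.

In each copy, add to $X$ an independent Gaussian vector of covariance $\tau^2$, and call the result $X^\tau$. Its density is smooth and, by (F1), log-concave. The Hessian of the logarithm of this density lies between $-\tau^{-2}$ and $0$, so the logarithmic gradient $s$ is globally Lipschitz. By (3.3),

$$E[Y\,|\,X^\tau]=-s(X^\tau).$$

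Couple $X_1^\tau$ and $X_2^\tau$ so as to minimise $E\langle\delta X^\tau,\Theta\,\delta X^\tau\rangle$. Starting from this coupling, run the two diffusions

$$dX_i^\tau=s_i(X_i^\tau)\,d\theta+\sqrt2\,d\mathcal B$$

with the same Brownian motion $\mathcal B$. Each marginal is preserved, so the minimised quantity cannot decrease. The noise cancels in the difference, and differentiating at $\theta=0$ gives

$$E\langle\delta X^\tau,\Theta(s_1-s_2)\rangle\ge0 .$$

Now sample each full field from its conditional law given its own $X_i^\tau$. This produces a coupling of $\mu_1,\mu_2$ with $E\langle\delta X^\tau,\Theta\,\delta Y\rangle\le0$. Replacing $X^\tau$ by $X$ costs $\mathcal O(\tau)$, by a bound that depends only on the marginals. Taking $\tau$ small proves (5.2).

### 5.2 A weighted energy estimate

Fix $M$ and put $\epsilon=D^{-M}$. Let $\rho_\epsilon$ be a mollifier of radius $\epsilon$, and set

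$$U=\rho_\epsilon*\delta j,\qquad v=\rho_\epsilon*\delta\sigma .$$

Subtracting the two copies of (3.1) gives

$$U=-\Delta v+mv+r,\qquad m=\frac{u'(\sigma_1)-u'(\sigma_2)}{\sigma_1-\sigma_2},$$

where $c\sigma_1^2\le m\le C(\sigma_1^2+\sigma_2^2)$ and

$$r=\rho_\epsilon*(m\,\delta\sigma)-m\,\delta\sigma+m(\delta\sigma-v).$$

Since $m\,\delta\sigma=u'(\sigma_1)-u'(\sigma_2)$, (4.5) shows that both $r$ and $\delta\sigma-v$ have mean square at most $C\epsilon^2$ on any unit cube. This holds under any coupling.

Let $\omega=\exp(-\sqrt{1+|x|^2/D})$. Let $\zeta\in C_c^\infty(B_{D-2})$ equal one on $B_{D/2}$, with derivatives bounded uniformly in $D$. Put $\vartheta=\omega\zeta$.

The sources agree on $B_D$, so $\rho_\epsilon*\delta Y=\Delta^2U+v$ on the support of $\vartheta$. By (5.2) there is a coupling with

$$EJ\le\epsilon^2,\qquad J=\int\vartheta^2\,U(\Delta^2U+v). \tag{5.3}$$

Here we apply (5.2) to a Riemann sum for the integral. The error is small uniformly in the coupling, because the mollified fields are mean-square continuous in $x$ under each marginal.

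With $\tilde U=\vartheta U$ and $\tilde v=\vartheta v$, we have

$$\vartheta\Delta^2U=\omega\Delta^2\omega^{-1}\tilde U+r_1,\qquad
\tilde U=(-\omega\Delta\omega^{-1}+m)\tilde v+r_2, \tag{5.4}$$

where $r_1=-\omega[\Delta^2,\zeta]U$ and $r_2=\vartheta r+\omega[\Delta,\zeta]v$. The commutators are supported where $\omega\le e^{-\sqrt D/2}$, while derivatives of $U$ and $v$ cost only powers of $\epsilon^{-1}$. Thus $\mathcal R=\|r_1\|+\|r_2\|$ satisfies

$$E\mathcal R^2\le CD^4\epsilon^2 .$$

Define

$$I=\|\Delta\tilde U\|^2+\|\nabla\tilde v\|^2+\int m\tilde v^2,\qquad
\mathcal N^2=\|\tilde U\|_{H^2}^2+\|\tilde v\|_{H^1}^2 .$$

Conjugating by $\omega$ adds to $\Delta$ and $\Delta^2$ only lower order terms. Their coefficients, and the derivatives of these, are $\mathcal O(D^{-1/2})$. Substituting (5.4) into $J$ and integrating by parts therefore gives

$$J\ge I-CD^{-1/2}\mathcal N^2-C\mathcal N\mathcal R. \tag{5.5}$$

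Call a configuration *good* if, on every cube of a unit tiling that meets $B_D$,

$$\sup_Q|\sigma_{1,2}|\le D^{1/40}\qquad{\rm and}\qquad\int_Q\sigma_1^2\ge D^{-1/20}.$$

There are $\mathcal O(D^4)$ such cubes. By (4.4) and (4.6), the remaining configurations have probability smaller than any power of $D$. The second moments of $J$ and $\mathcal N^2$ are bounded by a fixed power of $D$, so these configurations contribute at most $\epsilon^2$ to either expectation when $D$ is large.

For a good configuration, $m\le CD^{1/20}$, and (4.7) gives $\|\tilde v\|_{H^1}^2\le CD^{1/10}I$. The second equation in (5.4) gives

$$\|\tilde U\|_{H^{-1}}\le CD^{1/20}\|\tilde v\|_{H^1}+\mathcal R .$$

Since $\|\tilde U\|_{H^2}\le C(\|\Delta\tilde U\|+\|\tilde U\|_{H^{-1}})$, we find

$$\mathcal N^2\le CD^{1/5}I+C\mathcal R^2 .$$

For large $D$ the term $D^{-1/2}\mathcal N^2$ in (5.5) can thus be absorbed, leaving

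$$J\ge cD^{-1/5}\mathcal N^2-CD^{1/5}\mathcal R^2 .$$

Taking expectations and using (5.3) gives $E\mathcal N^2\le CD^5\epsilon^2$. On $B_1$ the weight $\vartheta$ is bounded below and $v-\delta\sigma$ is $\mathcal O(\epsilon)$ in mean square. As $M$ was arbitrary, (5.1) follows.

### 5.3 Connected correlators

Let $A$ be either $j(f)$ or $\int fO(\sigma)$, with $f$ smooth and supported in $B_1$. In both cases, using (3.1) for the first, $|\delta A|$ is at most $\|\delta\sigma\|_{L^2(B_1)}$ times a variable with bounded moments. Hence (5.1) gives

$$|E_1A-E_2A|\le C_MD^{-M}. \tag{5.6}$$

Let $f_1,\dots,f_N$ be smooth and supported in unit balls centred at $x_1,\dots,x_N$, taken in the fundamental cube centred on the origin. The cumulant at constant source is

$$\kappa\big(A,j(f_1),\dots,j(f_N)\big)=\partial_{s_1}\cdots\partial_{s_N}\,E_{\bar\phi+\sum s_if_i}A\,\Big|_{s=0}.$$

By multilinearity we may take the $f_i$ real with $\|f_i\|=1$. For $s$ in a fixed small cube the source is then admissible, and every $s$-derivative of the expectation is bounded.

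Subtract the same expectation with the most distant $f_i$ omitted. This does not change the mixed derivative. By (5.6), with $D=\frac14\max|x_i|$, the difference is smaller than any power of $D$. Applying (F4),

$$\big|\kappa\big(A,j(f_1),\dots,j(f_N)\big)\big|\le C_M\big(1+\max_i|x_i|\big)^{-M}\prod_i\|f_i\|. \tag{5.7}$$

The same argument compares two different tori. It shows that each cumulant, and $EA$ itself, converges as $L\to\infty$, to a limit that does not depend on the orientation of the torus. The constants depend on $f$ only through $\|f\|_{C^2}$.

## 6 Fixed points and eigen-operators in infinite volume

### 6.1 The vertices

Let $\beta$ be a smooth radial function, supported in $B_1$, with unit integral. Put $\beta_{x,p}(x')=\beta(x'-x)e^{ip\cdot x'}$, so that integrating over $x$ gives a plane wave. For allowed torus momenta that sum to zero, translation invariance gives

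$$w^{(N+1)}(p_0,\dots,p_N)=\int dx_1\cdots dx_N\;\kappa\big(j(\beta_{0,p_0}),j(\beta_{x_1,p_1}),\dots,j(\beta_{x_N,p_N})\big). \tag{6.1}$$

The vertex $o^{(N)}$ is given by the same formula with first entry $\int\beta\,O(\sigma)$.

Integrating over the fundamental cube, the right hand side is defined for all real momenta. Momentum derivatives insert polynomials in the positions, which (5.7) controls. A derivative with respect to $\bar\phi$ adds a leg of zero momentum.

By sec. 5.3 and dominated convergence, these vertices and all their derivatives converge, locally uniformly, as $L\to\infty$. The limits are therefore $C^\infty$ in $p$ and $\bar\phi$. They are symmetric and $O(4)$ invariant, and they inherit (4.8).

### 6.2 Convergence of the loop integrals

The loop terms in (3.5) are $L^{-4}\sum_q$ of

$$1-q^4w_2(q),\qquad q^4w^{(N+2)}(q,-q,p_1,\dots,p_N)\ \ (N\ge1),\qquad q^4o^{(N+2)}(q,-q,p_1,\dots,p_N)\ \ (N\ge0). \tag{6.2}$$

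The first lies between $0$ and $(1+q^6)^{-1}$ by (4.8). We now show that the others also decay faster than $|q|^{-4}$, uniformly in $L$, for bounded external momenta.

In (6.1) choose the first entry $A$ to be an external leg, or $\int\beta\,O(\sigma)$. Represent the loop legs by $g=\beta_{x,q}$ and $g'=\beta_{x',-q}$. The factor $q^4$ is produced by replacing $g$ with $\Delta^2g$.

By (3.3), for every source $h$,

$${\rm Cov}_h\big(A,\,j(\Delta^2g)+\sigma(g)\big)=E_h\,\partial_gA .$$

Differentiating with respect to $h$,

$$\kappa\big(A,j(\Delta^2g),j(g'),\dots\big)=\kappa\big(\partial_gA,j(g'),\dots\big)-\kappa\big(A,\sigma(g),j(g'),\dots\big). \tag{6.3}$$

A cumulant is bounded by a constant times the product of the $L^r$ norms of its centred entries, for large enough $r$. We estimate the three entries that depend on $q$, for $|q|\ge1$.

First, (4.3) and (F3) show that the centred $j(g')$ is $\mathcal O(|q|^{-2})$ in every $L^r$.

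Second, $\sigma(g)=z(g)+y(g)$. The first term is $\mathcal O(|q|^{-4})$ by (4.3) and (F3). The second is $\mathcal O(|q|^{-5/2})$, since $y$ is locally $C^{2,1/2}$ by (4.5).

Third, if $A$ is linear in $j$, then $\partial_gA$ is constant and the first cumulant on the right of (6.3) vanishes. Otherwise

$$\partial_gA=\psi(g),\qquad\mathcal H\psi=\beta\,O'(\sigma).$$

Let $Q_0=[-1,1]^4$. Using (4.7) twice,

$$\langle\psi,\mathcal H\psi\rangle\le K_{Q_0}\|\beta O'(\sigma)\|^2,\qquad\int_Q\psi^2\le K_Q\langle\psi,\mathcal H\psi\rangle .$$

So the local $L^2$ norms of $\psi$ have bounded moments. By (4.5), both $u''(\sigma)$ and $O'(\sigma)$ are locally Hölder continuous with exponent $\gamma=\frac12\min(1,\Re\alpha-1)$. Interior elliptic estimates for $-\Delta\psi=\beta O'(\sigma)-u''(\sigma)\psi$ now show that the local $C^{2,\gamma}$ norms of $\psi$ have bounded moments. Hence $\psi(g)=\mathcal O(|q|^{-2-\gamma})$.

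It follows that (6.3) is $\mathcal O(|q|^{-4-\gamma})$, uniformly in all positions, where we can take $\gamma=\frac12$ for the vertices of $w$.

Use this bound where all positions lie within $|q|^{\gamma/(8N+16)}$ of the origin, a region of volume $\mathcal O(|q|^{\gamma/2})$. Elsewhere use (5.7), with $\|\Delta^2g\|\le C|q|^4$ and $M$ large. We conclude that every expression in (6.2) is bounded by

$$C(1+|q|)^{-4-\gamma/2}. \tag{6.4}$$

### 6.3 The fixed points

Only the free energy remains to be treated. By (3.5) and (3.6),

$$L\partial_Lw_{1,L}[0]=-3\sum_q\big(1-q^4w_2(q)\big)=L^4\big({\rm const}+o(1)\big).$$

Therefore $L^{-4}w_{1,L}[0]$ converges. The $\bar\phi$-derivative of $w^{(0)}$ converges by sec. 6.1, so $w^{(0)}$ converges for all $\bar\phi$.

Now integrate the Taylor coefficients of (3.5) over a compact interval of $t$, and let $L\to\infty$ with the external momenta tending to given values. By (3.6), all our estimates are uniform on this interval. The tree terms converge by sec. 6.1. The loop sums converge to absolutely convergent integrals by (6.4). Thus (3.5) holds in infinite volume, where (3.6) becomes exact scale invariance.

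By (4.8), $1-p^4w_2(p)>0$ for every $p$. The tree graphs of sec. 3.3 therefore define smooth vertices $S^{(N)}$, which solve (2.2). By (3.9), each loop integrand is a finite sum of terms (6.2) multiplied by factors independent of $q$, so it is absolutely integrable. Thus $\Gamma=-S$ is a quasi-local fixed point. Eqns. (3.8) and (4.8) give (2.5).

For the potential, we have $V_*'(\bar\phi)=-\lim_{L\to\infty}Eu'(\sigma)$. By (4.2), $\sigma-\bar\phi$ is bounded in $L^4$ uniformly in $\bar\phi$, so $V_*/u\to-1$ as $|\bar\phi|\to\infty$. Equivalently,

$$V_k(\bar\phi)=k^4V_*(\bar\phi/k)\to-u(\bar\phi)\qquad{\rm as}\quad k\to0 .$$

Eqns. (2.2) and (2.5) give

$$0\le\partial_tV_k\le3\int\!\frac{d^4q}{(2\pi)^4}\,\frac1{1+q^6/k^6}=\frac{k^4}{8\sqrt3\,\pi}=4V_Gk^4 .$$

Integrating from $k=0$ to $k=1$ yields (2.4).

### 6.4 The eigen-operators

By secs. 3.3 and 6.1–6.3, $o[h[\phi]]$ solves the linearised hierarchy, with smooth vertices and absolutely convergent loop integrals. By (3.6) its eigenvalue is $\lambda=4-\alpha$. As $\alpha$ ranges over $\Re\alpha>1$, this covers the half plane $\Re\lambda<3$.

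Since $h=\phi$ at constant field, the potential parts for the two signs in (3.4) are

$$\mathcal V_\pm(\bar\phi)=\lim_{L\to\infty}E\,(\pm\sigma(0))_+^{\,\alpha}. \tag{6.5}$$

As $|\bar\phi|\to\infty$, the ratio $\sigma/\bar\phi$ tends to one in probability by (4.2). It has uniformly bounded moments by (4.4). Both statements are uniform in $L$, so (2.6) follows. In particular the two eigenoperators are non-zero and independent. This completes the proof of the theorem.

We add two consequences. For $\Re\lambda>0$ the ratios $\mathcal V_\pm/V_*$ vanish at large field, so these relevant perturbations never overtake the fixed point potential.

Also, the continuous spectrum is not made up of changes of field variable. A redundant operator is proportional to $\delta\Gamma_*/\delta\phi$ [21], so its potential part vanishes at the maximum of $V_*$, which exists by (2.4). For real $\lambda$, however, $\mathcal V_++\mathcal V_-=\lim E|\sigma|^\alpha$ is strictly positive for every $\bar\phi$, by (4.4) and (4.6). There is thus a non-redundant eigenoperator for every real $\lambda<3$, including the marginal value.

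## 7 Summary, discussion and conclusions

We have shown that the untruncated flow (2.1) has a two-parameter continuum of quasi-local non-Gaussian fixed points. Each supports a half plane of eigenvalues, and hence a continuum of relevant directions. Including higher derivative terms therefore does not remove the phenomenon found in ref. [6], even when all of them are kept.

The construction also explains it. With the wrong sign, the flow towards the ultraviolet is a heat flow, and the action at $k=0$ is free data. Scale invariant data such as (2.3) give fixed points, and homogeneous perturbations give eigenoperators. Nothing quantises either $G\Lambda$ or the degree of homogeneity.

Our solutions differ from those exhibited in ref. [6]. Their potentials are bounded above and have mean-field behaviour at large field, a branch that was set aside there. They are not even in $\phi$ unless $a_+=a_-$. They lie outside the space of decaying interactions selected in ref. [7], so there is no conflict with the discrete spectrum obtained under that condition. The finite critical manifolds of ref. [10] refer to a different flow equation and to monomial perturbations of integer degree.

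The result has limits. It concerns the conformally reduced equation (2.1), in flat space, with the power-law cutoff and $\eta=2$, whereas the approximate analysis of ref. [6] ranges over $\eta$. We have not classified all fixed points, nor decided whether the solutions of ref. [6] that are bounded below have exact counterparts. We have shown that the derivative expansion exists, but not that it converges, and we have not treated $\Re\lambda\ge3$.

Within this setting, a finite dimensional ultraviolet critical surface cannot be obtained at these fixed points by improving the truncation. It would require a further restriction on the allowed actions, or dynamics beyond the conformal factor.

## References

[1] S. Weinberg, in *General Relativity: An Einstein Centenary Survey*, eds. S. W. Hawking and W. Israel (Cambridge University Press, 1979).

[2] M. Reuter, Phys. Rev. D 57 (1998) 971.

[3] G. W. Gibbons, S. W. Hawking and M. J. Perry, Nucl. Phys. B 138 (1978) 141.

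[4] M. Reuter and H. Weyer, Phys. Rev. D 80 (2009) 025001, arXiv:0804.1475.

[5] J. A. Dietz and T. R. Morris, JHEP 04 (2015) 118.

[6] J. A. Dietz, T. R. Morris and Z. H. Slade, Phys. Rev. D 94 (2016) 124014, arXiv:1605.07636.

[7] T. R. Morris, *Renormalization group properties in the conformal sector: towards perturbatively renormalizable quantum gravity*, arXiv:1802.04281.

[8] T. R. Morris, *The continuum limit of the conformal sector at second order in perturbation theory*, arXiv:2006.05185.

[9] A. Mitchell, T. R. Morris and D. Stulga, *Provable properties of asymptotic safety in $f(R)$ approximation*, arXiv:2111.05067.

[10] A. Bonanno, M. Conti and D. Zappalà, *The conformal sector of Quantum Einstein Gravity beyond the local potential approximation*, arXiv:2309.15514.

[11] A. Bonanno and F. Guarnieri, Phys. Rev. D 86 (2012) 105027.

[12] C. Wetterich, Phys. Lett. B 301 (1993) 90.

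[13] T. R. Morris, Int. J. Mod. Phys. A 9 (1994) 2411.

[14] T. Funaki and H. Spohn, Commun. Math. Phys. 185 (1997) 1.

[15] M. Gubinelli, M. Hofmanová and N. Rana, *Decay of correlations in stochastic quantization: the exponential Euclidean field in two dimensions*, arXiv:2305.12017.

[16] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983).

[17] A. Prékopa, Acta Sci. Math. (Szeged) 34 (1973) 335.

[18] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. 22 (1976) 366.

[19] L. Lovász and S. Vempala, Random Struct. Alg. 30 (2007) 307.

[20] J. B. Keller, Commun. Pure Appl. Math. 10 (1957) 503; R. Osserman, Pacific J. Math. 7 (1957) 1641.

[21] J. A. Dietz and T. R. Morris, JHEP 07 (2013) 064.
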